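\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\newenvironment{proofof}[1]
      {\medskip\noindent{\bf Proof of #1:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\title{A logarithmic saving in the Zarankiewicz problem for graphs with bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox, Pach, Sheffer, Suk and Zahl proved that a $K_{k,k}$-free bipartite graph with $n$ vertices in each part and VC-dimension at most $d$ has $O(n^{2-1/d})$ edges. For $k\geq d\geq 3$, Janzer and Pohoata improved this to $o(n^{2-1/d})$ and conjectured a power saving. Their proof uses the hypergraph removal lemma, so the factor it gains is of inverse Ackermann type.

We replace the removal lemma by an elementary count of simplices and obtain the bound
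$$O\left(n^{2-1/d}\left(\frac{\log\log n}{\log n}\right)^{1/(2d)}\right)$$
when $k=d\geq 3$. More generally, we gain such a factor over the K\H{o}v\'ari--S\'os--Tur\'an bound for all $K_{d,k}$-free graphs of VC-dimension at most $d$, uniformly in $k$. The same bound holds for the Tur\'an number of $K_{d+1,d+2}$ minus a maximum matching.
\end{abstract}

\section{Introduction}

How many edges can a bipartite graph with $n$ vertices in each part have if it contains no copy of a given complete bipartite graph? This is the problem of Zarankiewicz. K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54} showed that if any $d$ vertices in one part have at most $k$ common neighbors, where $k\geq 1$, then the number of edges is
\begin{equation}\label{eq:kst}
O_d\left(k^{1/d}n^{2-1/d}\right).
\end{equation}
For $d=3$ the order of magnitude in $n$ is attained by Brown's $K_{3,3}$-free graphs \cite{Br66}. For every $d$ and every fixed $k\geq (d-1)!$, it is attained by the norm graphs of Alon, R\'onyai and Szab\'o \cite{ARS99}.

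In geometric applications one usually knows, in addition, that the graph has small VC-dimension \cite{VC71}. Let $G=(A,B,E)$ be a bipartite graph. A set $Z\subset A$ is {\it shattered} if every subset of $Z$ equals $N(b)\cap Z$ for some $b\in B$. The {\it VC-dimension} of $G$ is the largest size of a shattered subset of $A$. Thus, as in \cite{JP}, the ground set is always the first part. Fox, Pach, Sheffer, Suk and Zahl \cite{FPSSZ17} showed that the VC-dimension controls the exponent in the Zarankiewicz problem.

\begin{theorem}[\cite{FPSSZ17}]\label{FPSSZ}
Fix $k\geq d\geq 2$. A $K_{k,k}$-free bipartite graph with $n$ vertices in each part and VC-dimension at most $d$ has $O(n^{2-1/d})$ edges.
\end{theorem}

For $d=2$, the incidence graphs of projective planes show that this cannot be improved. Janzer and Pohoata \cite{JP} discovered that all larger values of $d$ behave differently.

\begin{theorem}[\cite{JP}]\label{JP}
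Fix $k\geq d\geq 3$. A $K_{k,k}$-free bipartite graph with $n$ vertices in each part and VC-dimension at most $d$ has $o(n^{2-1/d})$ edges.
\end{theorem}

Their proof builds on an argument of Sudakov and Tomon \cite{ST20}, and Axenovich and Zimmermann \cite{AZ25} later extended both results to a larger class of forbidden induced subgraphs. All three proofs apply the $d$-uniform hypergraph removal lemma \cite{G07,NRS06}, whose known bounds are of Ackermann type. Janzer and Pohoata conjectured that the exponent in Theorem \ref{JP} can be lowered, and suggested looking for a proof that avoids this lemma. To our knowledge, no such proof has been published for any $k\geq d\geq 3$.

Our main result gives such a proof, with a saving of a power of the logarithm, under the hypothesis of \eqref{eq:kst}. All logarithms are natural.

\begin{theorem}\label{main}
For every $d\geq 3$ there is a constant $C=C(d)$ with the following property. Let $k\geq 1$ and $n\geq 16k$, and let $G=(A,B,E)$ be a bipartite graph with $|A|=|B|=n$ and VC-dimension at most $d$. If any $d$ vertices of $A$ have at most $k$ common neighbors, then
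$$|E|\leq Ck^{1/d}n^{2-1/d}\left(\frac{\log\log (n/k)}{\log (n/k)}\right)^{1/(2d)}.$$
In particular, if $G$ is $K_{d,d}$-free, then $|E|=O_d\big(n^{2-1/d}(\log\log n/\log n)^{1/(2d)}\big)$.
\end{theorem}

So a graph that comes within a small power of the logarithm of the bound \eqref{eq:kst} must shatter $d+1$ vertices, and this holds however $k$ grows with $n$. Theorem \ref{main} strengthens Theorem \ref{JP} in full when $k=d$. When $k>d$, it does so for those graphs that contain no $K_{d,k}$ with $d$ vertices in $A$, which is more restrictive than being $K_{k,k}$-free. We do not remove this restriction, and we do not prove the conjectured power saving. In Section 3 we discuss both points, and show that the same saving holds for the corresponding Tur\'an problem with no restriction on common neighborhoods.

We begin as in \cite{JP}, by passing to the neighborhood of one vertex of $B$. There, bounded VC-dimension forces a certain $d$-uniform hypergraph to have polynomially few simplices. The new part of the proof is a direct lower bound on the number of these simplices. We first reduce from uniformity $d$ to uniformity $3$ at a small cost. We then show that the links of the resulting hypergraph are dense on all large sets, an idea used by Conlon and Lee \cite{CL21} in uniformity $2$. Finally, we find tetrahedra by a counting version of the pigeonhole argument behind Shelah's cube lemma \cite{Sh88}. This last step is close to the way Conlon, Fox, He, Mubayi, Suk and Verstra\"ete \cite{CFHMSV} bound the Ramsey number of a tetrahedron versus a star.

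\section{Proof of Theorem \ref{main}}

We write $N(S)$ for the set of common neighbors of the vertices in $S$. For the empty subset of $A$ we put $N(\emptyset)=B$. Pairs and tuples are ordered and have distinct entries, and $e(J)$ denotes the number of ordered adjacent pairs in a graph $J$.

In a bipartite graph with parts $X$ and $Y$, an {\it $r$-simplex} is a tuple of $r+1$ vertices of $X$, any $r$ of which have a common neighbor in $Y$. These common neighbors need not be distinct. We will bound the number of $d$-simplices in a suitable subgraph of $G$ from both sides.

The upper bound is the only place where the VC-dimension is used. It is a quantitative form of the reduction in \cite{JP}.

\begin{proposition}\label{prop:few}
Let $G$ be as in Theorem \ref{main}, and suppose that $|E|\geq 4pn^2$, where $p>0$. Put $K=k/(p^dn)$, and assume that $K\geq 1$ and $K\sqrt p\leq d^{-d}$. Then there are sets $X\subset A$ and $Y\subset B$ such that $|X|\geq pn$, every vertex of $X$ has at least $pn$ neighbors in $Y$, and $G[X,Y]$ contains $O_d(\sqrt p\,|X|^{d+1})$ $d$-simplices.
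\end{proposition}

To obtain the small subsets of a shattered set, we need the following fact. Put $q=d(d+1)$ and $L=2k\binom qd$.

\begin{lemma}\label{lem:rich}
Let $G$ be as in Theorem \ref{main}. If $W\subset B$ and $|W|\geq L$, then fewer than $q$ vertices of $A$ have at least $|W|/(d+1)$ neighbors in $W$.
\end{lemma}

\begin{proofof}{Lemma \ref{lem:rich}}
Suppose that there are $q$ such vertices, and let $t_w$ be the number of them adjacent to $w\in W$. Then $\sum_w t_w\geq d|W|$. Since $\binom td\geq t-d+1$ for every integer $t\geq 0$, we get
$$|W|\leq \sum_{w\in W}\binom{t_w}{d}\leq k\binom qd<L,$$
a contradiction.
\end{proofof}

\begin{proofof}{Proposition \ref{prop:few}}
Repeatedly delete vertices of degree less than $2pn$. This removes fewer than $4pn^2$ edges, so it leaves a non-empty induced subgraph $G_0$, with parts $A_0$ and $B_0$, of minimum degree at least $2pn$.

Call a $(d-1)$-tuple in $A_0$ {\it thin} if it has fewer than $L$ common neighbors in $G$. The total number of thin tuples in the sets $N_{G_0}(x)$, over all $x\in B_0$, is at most $L|A_0|^{d-1}$. On the other hand, convexity gives
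$$\sum_{x\in B_0}|N_{G_0}(x)|^{d-1}\geq \frac{(2pn|A_0|)^{d-1}}{|B_0|^{d-2}}\geq p^{d-1}n|A_0|^{d-1}.$$
Hence we can choose $x\in B_0$ so that the number of thin tuples in $X=N_{G_0}(x)$ is at most
$$\frac{L}{p^{d-1}n}|X|^{d-1}=O_d\left(Kp|X|^{d-1}\right)=O_d\left(\sqrt p\,|X|^{d-1}\right).$$
We have $|X|\geq pn$ and $p\leq 1$, so
\begin{equation}\label{eq:size}
\sqrt p\,|X|\geq p^{3/2}n=\frac{k}{Kp^{d-3/2}}\geq \frac{1}{K\sqrt p}\geq d.
\end{equation}

Let $Y$ be the set of vertices of $B_0$ with at most $\sqrt p\,|X|$ neighbors in $X$. By \eqref{eq:size}, each vertex of $B_0\setminus Y$ is a common neighbor of at least $(\sqrt p\,|X|/d)^d$ subsets of $X$ of size $d$. Each such subset has at most $k$ common neighbors. Therefore
$$|B_0\setminus Y|\leq kd^dp^{-d/2}=d^dKp^{d/2}n\leq d^dK\sqrt p\cdot pn\leq pn,$$
and every vertex of $X$ has at least $pn$ neighbors in $Y$.

For each $d$-set $F\subset X$ that has a common neighbor in $Y$, fix one and call it $y_F$. We claim that every $d$-simplex $Z$ of $G[X,Y]$ has one of the following properties.
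\begin{enumerate}
\item Some $d-1$ vertices of $Z$ form a thin tuple.
\item There are $S\subset Z$ and $z\in Z\setminus S$ such that $|N(S)|\geq L$ and $|N(S)\cap N(z)|\geq |N(S)|/(d+1)$, with neighborhoods taken in $G$.
\item Some $z\in Z$ is adjacent to $y_{Z\setminus\{z\}}$.
\end{enumerate}
Indeed, suppose that all three fail. Then $N(x)\cap Z=Z$, and $N(y_F)\cap Z=F$ for every $d$-set $F\subset Z$. If $S\subset Z$ and $|S|\leq d-1$, then $|N(S)|\geq L$, and each of the at most $d+1$ vertices of $Z\setminus S$ is adjacent to fewer than $|N(S)|/(d+1)$ vertices of $N(S)$. So some $b\in N(S)$ satisfies $N(b)\cap Z=S$. Thus $Z$ is shattered, which is impossible.

By the choice of $x$, there are $O_d(\sqrt p\,|X|^{d+1})$ tuples with the first property. By Lemma \ref{lem:rich}, there are $O_d(|X|^d)$ with the second, and $|X|^d\leq \sqrt p\,|X|^{d+1}$ by \eqref{eq:size}. By the definition of $Y$, there are at most $(d+1)\sqrt p\,|X|^{d+1}$ with the third.
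\end{proofof}

We turn to the lower bound. The next proposition takes the place of the removal lemma. A {\it tetrahedron} in a $3$-uniform hypergraph is a $4$-tuple of vertices, any three of which form an edge.

\begin{proposition}\label{prop:tetra}
Let $0<\alpha\leq 1/2$ and $M\geq 1$, and put
$$\beta=\alpha/2,\qquad s=\lceil 1/\beta\rceil,\qquad \eta=\beta^{2s^2}.$$
Let $J$ be a graph and $\mathcal H$ a $3$-uniform hypergraph on the same vertex set $X$, where $|X|\geq M/\eta$. Suppose that
\begin{enumerate}
\item $e(J)\geq \alpha|X|^2$, and
\item for every $v\in X$ and every $U\subset N_J(v)$ with $|U|\geq M$, at least $\alpha|U|^2$ pairs $(u,u')$ in $U$ satisfy $\{v,u,u'\}\in\mathcal H$.
\end{enumerate}
Then $\mathcal H$ contains at least $\eta^3|X|^4$ tetrahedra.
\end{proposition}

We will repeatedly use the observation that a graph $\Gamma$ on a set $U$ with $e(\Gamma)\geq 2\beta|U|^2$ has at least $\beta|U|$ vertices of degree at least $\beta|U|$. We also need a standard count of cliques in locally dense graphs, which goes back to Kohayakawa, Nagle, R\"odl and Schacht \cite{KNRS10}. We include the proof to keep track of the constants.

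\begin{lemma}\label{lem:cliques}
Let $0<\beta<1$, and let $\Gamma$ be a graph with $e(\Gamma[U])\geq 2\beta|U|^2$ for every vertex set $U$ of size at least $M$. Then, for each $s\geq 1$, every vertex set $U$ of size at least $M\beta^{-s}$ contains at least $\beta^{s^2}|U|^s$ $s$-tuples that form cliques.
\end{lemma}

\begin{proofof}{Lemma \ref{lem:cliques}}
The case $s=1$ is trivial. For $s\geq 2$, at least $\beta|U|$ vertices of $U$ have at least $\beta|U|\geq M\beta^{-(s-1)}$ neighbors in $U$. Applying induction in their neighborhoods gives at least
$$\beta|U|\cdot\beta^{(s-1)^2}(\beta|U|)^{s-1}\geq \beta^{s^2}|U|^s$$
tuples.
\end{proofof}

\begin{proofof}{Proposition \ref{prop:tetra}}
For an $s$-tuple $V=(v_1,\dots,v_s)$ in $X$, define
$$U_V=\big\{u\in X:\ uv_i\in J\text{ for all }i,\text{ and }\{u,v_i,v_j\}\in\mathcal H\text{ for all }i\neq j\big\}.$$
We first show that $U_V$ is often large. At least $\beta|X|$ vertices $u$ satisfy $|N_J(u)|\geq \beta|X|\geq M\beta^{-s}$. For each of them, condition 2 allows us to apply Lemma \ref{lem:cliques} to the graph on $N_J(u)$ whose edges are the pairs $vv'$ with $\{u,v,v'\}\in\mathcal H$. Since $s\geq 4$ and $\beta\leq 1/4$, we obtain
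$$\sum_V|U_V|\geq \beta|X|\cdot\beta^{s^2}(\beta|X|)^s\geq 2\eta|X|^{s+1}.$$
Call $V$ {\it popular} if $|U_V|\geq \eta|X|$. The other tuples contribute at most $\eta|X|^{s+1}$ to this sum, so
\begin{equation}\label{eq:popular}
\sum_{V\text{ popular}}|U_V|^2\geq \eta|X|\sum_{V\text{ popular}}|U_V|\geq \eta^2|X|^{s+2}.
\end{equation}

Now fix a popular $V$. For a pair $(u,u')$ in $U_V$, let $t(u,u')$ be the number of indices $i$ with $\{v_i,u,u'\}\in\mathcal H$. We have $|U_V|\geq M$ and $U_V\subset N_J(v_i)$ for every $i$. Condition 2 therefore gives
$$\sum_{(u,u')}t(u,u')\geq s\alpha|U_V|^2\geq 2|U_V|^2.$$
Since $t(t-1)\geq 2(t-1)$ for every integer $t$, it follows that
$$\sum_{(u,u')}t(u,u')\big(t(u,u')-1\big)\geq 2|U_V|^2.$$
The left side counts the choices of $(u,u')$ and of indices $i\neq j$ such that both $\{v_i,u,u'\}$ and $\{v_j,u,u'\}$ are edges of $\mathcal H$. By the definition of $U_V$, the triples $\{v_i,v_j,u\}$ and $\{v_i,v_j,u'\}$ are edges as well. Hence $(v_i,v_j,u,u')$ is a tetrahedron.

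Each tetrahedron arises from at most $s^2|X|^{s-2}$ choices of $(V,i,j)$. By \eqref{eq:popular}, the number of tetrahedra is at least $2\eta^2|X|^4/s^2\geq \eta^3|X|^4$.
\end{proofof}

We can now count simplices of any dimension. The resulting bound has the same shape for every $r$.

\begin{proposition}\label{prop:many}
For every $r\geq 3$ there is a constant $C_r\geq 1$ with the following property. Let $K\geq 2$ and $0<p\leq 1$, and put $\gamma=K^{-C_rK^2}$. Consider a bipartite graph with parts $X$ and $Y\neq\emptyset$ such that
\begin{enumerate}
\item every vertex of $X$ has degree at least $p|Y|$,
\item any $r$ vertices of $X$ have at most $Kp^r|Y|$ common neighbors, and
\item $p^{r-2}|X|\geq 1/\gamma$.
\end{enumerate}
Then the graph contains at least $\gamma|X|^{r+1}$ $r$-simplices.
\end{proposition}

Suppose that every vertex of $X$ has degree exactly $p|Y|>0$. We say that two distinct vertices of $X$ are {\it partners} if they have at least $p^2|Y|/4$ common neighbors. For an edge $vy$ with $v\in X$, let $g(v,y)$ be the number of partners of $v$ in $N(y)$.

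\begin{lemma}\label{lem:partners}
In this setting, if $p|X|\geq 4$, then the average of $g(v,y)$ over all $p|X||Y|$ edges is at least $p|X|/2$.
\end{lemma}

\begin{proofof}{Lemma \ref{lem:partners}}
The average degree in $Y$ is $\mu=p|X|$. By convexity, there are at least $|Y|\mu(\mu-1)\geq 3|Y|\mu^2/4$ triples $(v,u,y)$ with $v$ and $u$ distinct neighbors of $y\in Y$. In at most $|X|^2p^2|Y|/4=|Y|\mu^2/4$ of them, $v$ and $u$ are not partners. Hence $\sum g(v,y)\geq |Y|\mu^2/2$, and there are $\mu|Y|$ edges.
\end{proofof}

\begin{proofof}{Proposition \ref{prop:many}}
Delete edges until every vertex of $X$ has degree $\lceil p|Y|\rceil$, and replace $p$ by $\lceil p|Y|\rceil/|Y|$. All three hypotheses are preserved, so we may assume that every degree in $X$ is exactly $p|Y|$. We will take $C_r$ large; in particular, $\mu=p|X|\geq 1/\gamma\geq 4r$.

Let $J$ be the graph on $X$ in which partners are adjacent. Count the choices of an edge $vy$ together with an $(r-1)$-tuple $(u_1,\dots,u_{r-1})$ of partners of $v$ in $N(y)$. By Lemma \ref{lem:partners} and convexity, their number is at least
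$$\sum_{vy}\max\{g(v,y)-r,0\}^{r-1}\geq \mu|Y|(\mu/4)^{r-1}.$$
There are at most $e(J)|X|^{r-2}$ possibilities for $(v,u_1,\dots,u_{r-1})$, and at most $Kp^r|Y|$ possibilities for $y$ once this tuple is given. Hence
\begin{equation}\label{eq:J}
e(J)\geq \frac{|X|^2}{4^{r-1}K}.
\end{equation}

We proceed by induction on $r$. First let $r=3$, and let $\mathcal H$ consist of the $3$-subsets of $X$ that have a common neighbor. Take $v\in X$ and $U\subset N_J(v)$ with $|U|\geq 8/p$. Then
$$\sum_{y\in N(v)}|N(y)\cap U|\geq |U|p^2|Y|/4,$$
so the average of $|N(y)\cap U|$ over the $p|Y|$ vertices $y\in N(v)$ is at least $p|U|/4\geq 2$. By convexity,
$$\sum_{y\in N(v)}|N(y)\cap U|\big(|N(y)\cap U|-1\big)\geq p|Y|\cdot\frac12\left(\frac{p|U|}{4}\right)^2=\frac{p^3|Y||U|^2}{32}.$$
Each pair $(u,u')$ in $U$ is counted at most $Kp^3|Y|$ times on the left. Thus at least $|U|^2/(32K)$ such pairs satisfy $\{v,u,u'\}\in\mathcal H$.

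Together with \eqref{eq:J}, this verifies both conditions of Proposition \ref{prop:tetra} with $\alpha=1/(32K)$ and $M=8/p$. For this $\alpha$ we have $\eta\geq K^{-O(K^2)}$. If $C_3$ is large enough, then $p|X|\geq 1/\gamma\geq 8/\eta$ and $\eta^3\geq\gamma$. The tetrahedra of $\mathcal H$ are exactly the $3$-simplices, so the case $r=3$ follows.

Now let $r\geq 4$, and put
$$K'=4^{r-1}K,\qquad \beta=\frac1{2K'},\qquad \lambda=\frac{\beta p|X|}{2},\qquad \gamma'=(K')^{-C_{r-1}(K')^2}.$$
Note that $\gamma'\geq K^{-O_r(K^2)}$. By \eqref{eq:J}, at least $\beta|X|$ vertices $t\in X$ satisfy $|N_J(t)|\geq\beta|X|$. Fix one of them. For $b\in Y$, let $X_{t,b}=N_J(t)\cap N(b)$, and call $b$ {\it useful} if $|X_{t,b}|\geq\lambda$. Since
$$\sum_{b\in Y}|X_{t,b}|=p|Y||N_J(t)|\geq 2\lambda|Y|,$$
the useful vertices contribute at least $\lambda|Y|$ to this sum. Therefore
\begin{equation}\label{eq:useful}
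\sum_{b\text{ useful}}|X_{t,b}|^r\geq \lambda^r|Y|.
\end{equation}

For a useful $b$, consider the subgraph induced between $X_{t,b}$ and $N(t)$. Every vertex of $X_{t,b}$ is a partner of $t$, so its degree there is at least $(p/4)|N(t)|$. Any $r-1$ vertices of $X_{t,b}$ form an $r$-set together with $t$, so they have at most
$$Kp^r|Y|=K'(p/4)^{r-1}|N(t)|$$
common neighbors in $N(t)$. Finally, if $C_r$ is large enough, then
$$(p/4)^{r-3}|X_{t,b}|\geq \frac{\beta}{2\cdot 4^{r-3}}\,p^{r-2}|X|\geq \frac1{\gamma'}.$$
By induction, applied with $p/4$ and $K'$, this subgraph contains at least $\gamma'|X_{t,b}|^r$ $(r-1)$-simplices.

If $(z_1,\dots,z_r)$ is one of them, then $(z_1,\dots,z_r,t)$ is an $r$-simplex in the original graph. Indeed, each $r$-subset containing $t$ has a common neighbor in $N(t)$, and $b$ is a common neighbor of $z_1,\dots,z_r$. A given $r$-simplex arises in this way from at most $Kp^r|Y|$ vertices $b$. Summing \eqref{eq:useful} over $t$, we find at least
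$$\beta|X|\cdot\frac{\gamma'\lambda^r|Y|}{Kp^r|Y|}=\frac{\gamma'\beta^{r+1}}{2^rK}|X|^{r+1}$$
$r$-simplices. This is at least $\gamma|X|^{r+1}$ when $C_r$ is large enough.
\end{proofof}

It remains to compare the two estimates.

\begin{proofof}{Theorem \ref{main}}
Put $\Lambda=n/k\geq 16$. Since $|E|\leq n^2=\Lambda^{1/d}k^{1/d}n^{2-1/d}$, we may assume, by increasing $C$, that $\Lambda$ is large in terms of $d$. With $C_d$ as in Proposition \ref{prop:many}, define
$$K=\left(\frac{\log\Lambda}{4dC_d\log\log\Lambda}\right)^{1/2},\qquad p=(K\Lambda)^{-1/d},\qquad \gamma=K^{-C_dK^2}.$$
Then $K\geq 2$, $Kp^dn=k$ and $K\sqrt p\leq d^{-d}$. As $\log K\leq\log\log\Lambda$, we also have $\gamma\geq\Lambda^{-1/(4d)}$.

Suppose that $|E|\geq 4pn^2$, and take $X$ and $Y$ from Proposition \ref{prop:few}. Add isolated vertices to the part $Y$ of $G[X,Y]$ until it has size $n$. Every vertex of $X$ then has degree at least $p|Y|$, any $d$ of them have at most $k=Kp^d|Y|$ common neighbors, and
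$$p^{d-2}|X|\geq p^{d-1}n=\frac{k}{Kp}\geq\frac{\Lambda^{1/d}}{K}\geq\frac1\gamma.$$
By Proposition \ref{prop:many}, there are at least $\gamma|X|^{d+1}$ $d$-simplices. Hence
$$\Lambda^{-1/(4d)}\leq\gamma=O_d(\sqrt p)=O_d\left(\Lambda^{-1/(2d)}\right),$$
which is false for large $\Lambda$. We conclude that $|E|<4pn^2=4K^{-1/d}k^{1/d}n^{2-1/d}$, as required.
\end{proofof}

\section{Concluding remarks}

The statement one would most like to prove remains the following.

\begin{conjecture}[Janzer and Pohoata \cite{JP}]\label{conj}
For every $d\geq 3$ there is $\epsilon>0$ such that, for each fixed $k\geq d$, a $K_{k,k}$-free bipartite graph with $n$ vertices in each part and VC-dimension at most $d$ has $O(n^{2-1/d-\epsilon})$ edges.
\end{conjecture}

Theorem \ref{main} falls short of it in two ways. The first is the size of the saving. The upper bound in Proposition \ref{prop:few} is already polynomial, so the loss comes from Proposition \ref{prop:tetra}, and that proposition has no polynomial version. Indeed, Conlon, Fox, He, Mubayi, Suk and Verstra\"ete \cite{CFHMSV} constructed tetrahedron-free hypergraphs on $2^{\Omega(\log^2 t)}$ vertices in which no link has an independent set of size $t$. By Tur\'an's theorem, these satisfy both conditions of Proposition \ref{prop:tetra} with $J$ complete, $\alpha=1/(2t)$ and $M=2t$. A power saving must therefore use more than the local density of the links.

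The second is the hypothesis on common neighborhoods. Its main role is to convert a count of common neighbors into a count of pairs when we verify condition 2 of Proposition \ref{prop:tetra}. In a general $K_{k,k}$-free graph, the triples $\{v,u,u'\}$ with $u,u'\in U$ could be few in number and have many common neighbors each. We have not been able to handle this case.

This second difficulty disappears if we only look for subgraphs that need not be induced. Let $H_d$ be $K_{d+1,d+2}$ with a matching of size $d+1$ removed. It is the incidence graph of a $(d+1)$-set and its subsets of size at least $d$. An $H_d$-free bipartite graph is $K_{d+2,d+2}$-free and has VC-dimension at most $d$, so Theorem \ref{JP} gives $\operatorname{ex}(n,H_d)=o(n^{2-1/d})$. Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST} pointed to the lack of better bounds for Tur\'an problems of this kind as an obstacle to Conjecture \ref{conj}. Our method gives the following.

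\begin{proposition}\label{prop:turan}
For every fixed $d\geq 3$,
$$\operatorname{ex}(n,H_d)=O\left(n^{2-1/d}\left(\frac{\log\log n}{\log n}\right)^{1/(2d)}\right).$$
\end{proposition}

\begin{proofof}{Proposition \ref{prop:turan}}
Put $K=c(\log n/\log\log n)^{1/2}$ and $p=(Kn)^{-1/d}$, where $c=c(d)>0$ is small and $n$ is large. Implied constants depend on $d$ but not on $c$. Suppose that $G$ is an $H_d$-free graph with $n$ vertices and at least $4pn^2$ edges. Then $G$ has a bipartite subgraph of minimum degree at least $2pn$. Write $R_j$ for $K_{j,j}$ minus a perfect matching.

For $r=d,d-1,\dots,3$, we construct an $R_{r+1}$-free bipartite graph with parts $X_r$ and $Y_r$ such that
$$|X_r|=\Omega(p^{d-r+1}n),\qquad |Y_r|=\Theta(p^{d-r}n),$$
and every vertex of $X_r$ has degree $\Omega(p|Y_r|)$. To start, pick a vertex $x$ of the bipartite subgraph. Let $X_d$ be its neighborhood, and let $Y_d$ consist of the other vertices on the side of $x$, padded with isolated vertices to size $n$. A copy of $R_{d+1}$ here would form a copy of $H_d$ together with $x$.

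Given the graph for some $r\geq 4$, delete edges so that all degrees in $X_r$ equal $p'|Y_r|$, where $p'=\Theta(p)$. By Lemma \ref{lem:partners}, there is an edge $tb$ such that $t$ has at least $p'|X_r|/2$ partners in $N(b)$. Let $X_{r-1}$ be the set of these partners, and let $Y_{r-1}=N(t)\setminus\{b\}$. The sizes and degrees are as required, since $p^2|Y_r|\to\infty$. A copy of $R_r$ between these sets would extend, with $t$ and $b$, to a copy of $R_{r+1}$.

Write $X=X_3$ and $Y=Y_3$, so that $p^3|Y|=\Theta(1/K)$ and $p|X|=\Omega(1/(Kp))$. Call a $3$-subset of $X$ {\it light} if it has at most three common neighbors. If $v,u_1,u_2,u_3\in N(y)$ are distinct, then some $\{v,u_i,u_j\}$ is light. Otherwise we could choose distinct common neighbors, different from $y$, for these three sets, and obtain a copy of $R_4$. Mantel's theorem now gives the following.
\begin{itemize}
\item[$(*)$] For every edge $vy$ and every $U\subset N(y)\setminus\{v\}$, the set $\{v,u,u'\}$ is light for at least $|U|(|U|-2)/2$ pairs $(u,u')$ in $U$.
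\end{itemize}
In particular, a vertex of $Y$ with degree more than $\sqrt p\,|X|$ has $\Omega(p^{3/2}|X|^3)$ light sets in its neighborhood. So there are only $O(p^{-3/2})=o(p|Y|)$ such vertices. Delete all edges at them, and delete further edges so that all degrees in $X$ equal $p'|Y|$, where $p'=\Theta(p)$. Property $(*)$ still holds, and light sets still have at most three common neighbors. In the resulting graph, define $J$ and $\mathcal H$ as in the proof of Proposition \ref{prop:many}.

For each edge $vy$, apply $(*)$ to the partners of $v$ in $N(y)$. By Lemma \ref{lem:partners} and convexity, this yields $\Omega(p^3|Y||X|^3)$ quadruples $(v,u,u',y)$ in which $uv\in J$ and $y$ is a common neighbor of the light set $\{v,u,u'\}$. There are at most $3e(J)|X|$ such quadruples, so $e(J)=\Omega(|X|^2/K)$.

Next, let $U\subset N_J(v)$ with $|U|\geq 16/p'$. The average of $|N(y)\cap U|$ over $y\in N(v)$ is at least $p'|U|/4\geq 4$. Applying $(*)$ to these sets and using convexity, we find $\Omega(p^3|Y||U|^2)=\Omega(|U|^2/K)$ pairs $(u,u')$ in $U$ with $\{v,u,u'\}\in\mathcal H$.

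Thus both conditions of Proposition \ref{prop:tetra} hold with $\alpha=\Omega(1/K)$ and $M=16/p'$. If $c$ is small enough, then $\eta\geq n^{-1/(20d)}$. Hence $|X|\geq M/\eta$, and $\mathcal H$ has at least $\eta^3|X|^4>4\sqrt p\,|X|^4$ tetrahedra. Fix a common neighbor $y_F$ for each $F\in\mathcal H$. At most $4\sqrt p\,|X|^4$ tetrahedra $Z$ contain a vertex $z$ adjacent to $y_{Z\setminus\{z\}}$. For any other tetrahedron, the four vertices $y_{Z\setminus\{z\}}$ are distinct and form a copy of $R_4$ with $Z$. This is a contradiction.
\end{proofof}

\end{document}
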